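\documentclass{article}
\usepackage{amssymb,amsmath}
\def\R{{\mathbb R}} \def\C{{\mathbb C}} \def\D{{\rm D}}
\def\g{{\mathfrak g}} \def\k{{\mathfrak k}} \def\p{{\mathfrak p}}
\def\q{{\mathfrak q}} \def\fa{{\mathfrak a}} \def\m{{\mathfrak m}}
\def\n{{\mathfrak n}} \def\fl{{\mathfrak l}}
\def\cL{{\mathcal L}} \def\cN{{\mathcal N}} \def\cX{{\mathcal X}}
\def\cB{{\mathcal B}} \def\cP{{\mathcal P}}
\def\wt{\widetilde} \def\wh{\widehat} \def\ov{\overline}
\def\eps{\varepsilon} \def\phi{\varphi}
\def\le{\leqslant} \def\ge{\geqslant}
\def\ad{\mathop{\rm ad}\nolimits} \def\grad{\mathop{\rm grad}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}

\begin{document}

\begin{center}
{\large\bf Action of overalgebras in Plancherel decompositions\\
for symmetric spaces of arbitrary rank}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

Restrict a unitary representation of a Lie group $\wt G$ to a subgroup $G$ and decompose it into a direct integral. The Lie algebra of $G$ acts in each fiber separately, but the other generators of the Lie algebra of $\wt G$ (the {\it overalgebra}) mix the fibers. Neretin \cite{N1} found these generators for the tensor product of a highest weight representation of ${\rm SL}(2,\R)$ and its conjugate. They combine second order differential operators on the circle with the shifts $s\mapsto s\pm i$ of the spectral parameter. His paper ends with the following problem.

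\smallskip

{\sc Question.} Do explicit formulas of this kind exist for Berezin kernel representations, and for $L^2$ on pseudo-Riemannian symmetric spaces?

\smallskip

The related results known to me fall into three groups.

1. {\it Rank one.} Molchanov \cite{M1}, \cite{M2} treated hyperboloids and Lobachevsky spaces, where operators of order 4 appear. Neretin treated the Lobachevsky plane \cite{NLob} and the two-dimensional sphere \cite{NS1}, see also \cite{NS2}.

2. {\it General linear groups.} There are formulas for the Fourier transform on ${\rm GL}(2,\R)$ and ${\rm GL}(2,\C)$, see \cite{NGL2}, and for restrictions of finite-dimensional representations from ${\rm GL}(n+1,\C)$ to ${\rm GL}(n,\C)$, see \cite{NGLn}.

3. {\it $K$-invariant functions in arbitrary rank.} Here there are no boundary variables, and one meets pure difference operators and Wilson type polynomials, see \cite{Ch}, \cite{FW}, \cite{Z2}.

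\smallskip

We answer both parts of the Question affirmatively, in any rank.

Theorem 1 gives a closed formula for the overalgebra in all scalar kernel representations, on all real bounded symmetric domains, including the exceptional ones. In particular, it covers the tensor products $H_\alpha\otimes\ov H_\alpha$ for all Hermitian groups. The main theorem of \cite{N1} is the case of the disk.

Theorem 2 shows that the same operators give the action of the overalgebra for the pseudo-Riemannian symmetric spaces with overgroups of \cite{Mak}, \cite{Npse}. It applies to all series of the Plancherel formula at once. For parameters lying on finitely many hyperplanes, the formula is understood as a limit.

Theorem 3 says that on any reductive symmetric space every algebraic differential operator corresponds to a differential-difference operator. We also find the exact order of the operators of Theorem 1.

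Two known ideas are used. Writing the overalgebra through a commutator with the Laplacian is the method of Branson, \'Olafsson and \O rsted \cite{BOO}. Splitting a tensor product with a finite-dimensional module by the Casimir operator is the translation principle \cite{Zu}. Our Lemma 1 is a case of the splitting operators of \v Cap and Sou\v cek \cite{CS}, and Lemma 2 is close to the boundary fusion of Stokman and Reshetikhin \cite{SR}. We prove both lemmas in the form we need. The main calculation is the solution of the resulting triangular system in products (Lemma 3).

\medskip

{\bf 1. Real bounded symmetric domains.}
Let $\wt\g=\wt\k\oplus\wt\p$ be a semisimple Lie algebra of Hermitian type without compact ideals, and $\theta$ its Cartan involution. Let $Z$ be a central element of $\wt\k$ with $(\ad Z)^2=-1$ on $\wt\p$. Let $\sigma$ be an involution commuting with $\theta$ such that $\sigma Z=-Z$. We assume that $\wt\g$ has no nontrivial $\sigma$-stable ideals.

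Denote by $\g=\k\oplus\p$ and $\q$ the $(+1)$- and $(-1)$-eigenspaces of $\sigma$. Let $G\supset K$ be the connected subgroups of the adjoint group corresponding to $\g\supset\k$. The space $\D=G/K$, with base point $o$, is a {\it real bounded symmetric domain}. A complex domain is obtained for $\wt\g=\g\oplus\g$. We write the action of $G$ and $\g$ on $\q$ as $gv$, $Yv$.

We use the following standard facts (\cite{L}, \cite{Z1}). A maximal abelian subspace $\fa\subset\p$ has a basis $H_1,\dots,H_r$, orthonormal for a multiple $B$ of the Killing form of $\wt\g$, with the properties below. Here $\eps_j$ is the dual basis and $\eps_{-j}=-\eps_j$.

\smallskip

--- The weights of $\fa$ in $\q$ are among $0$, $\pm\eps_j$, $\pm\eps_i\pm\eps_j$, $\pm2\eps_j$.

--- The positive roots of $\fa$ in $\g$ are $\eps_i-\eps_j$, $\eps_i+\eps_j$ ($i<j$), $\eps_j$, $2\eps_j$, with multiplicities $a$, $a'$, $b$, $c$. Zero multiplicities are allowed, but $a>0$ for $r>1$. We have $a'=a$, except for type $A$ ($a'=b=c=0$) and type $D_2$ ($r=2$, $b=c=0$).

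--- The weight decomposition of $Z$ has the form
\begin{equation}\label{Z}
Z=Z_0+\sum_{j=1}^r(E_j+E_{-j}),
\end{equation}
where $Z_0$ has weight $0$ and $E_{\pm j}\ne0$ has weight $\pm2\eps_j$.

\smallskip

For instance (here $q\ge r$):
$$
\begin{array}{ll|cccc}
G&\wt G&a&a'&b&c\\ \hline
{\rm SU}(r,q)&G\times G&2&2&2(q-r)&1\\
{\rm Sp}(2r,\R)&G\times G&1&1&0&1\\
{\rm SO}_0(r,q)&{\rm SU}(r,q)&1&1&q-r&0\\
{\rm Sp}(r,q)&{\rm SU}(2r,2q)&4&4&4(q-r)&3\\
{\rm GL}^+(r,\R)&{\rm Sp}(2r,\R)&1&0&0&0
\end{array}
$$

For $\lambda=\sum\lambda_j\eps_j\in\fa^*_\C$ we write $\lambda_{-j}=-\lambda_j$ and $\lambda^2=(\lambda,\lambda)=\sum_{j>0}\lambda_j^2$. Let $\rho$ be the half-sum of the positive roots counted with their multiplicities $m_\gamma$. Put
$$
d=b/2+c,\qquad\text{so that}\qquad \rho_1=d+(a+a')(r-1)/2.
$$

Let $MAN$ be the minimal parabolic subgroup of $G$. Choose a basis of $\n$ consisting of root vectors $U_s$, with roots $\gamma_s$, such that the vectors $\ov U_s=-\theta U_s$ satisfy $B(U_s,\ov U_t)=\delta_{st}$. Then $U_s-\ov U_s\in\k$ and $[U_s,\ov U_s]=H_{\gamma_s}$, where $H_\gamma\in\fa$ is dual to $\gamma$. The Casimir element of $\g$ is
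\begin{equation}\label{Cas}
C=C_\m+\sum H_j^2+2H_\rho+2\sum\ov U_sU_s
 =C_\m+\sum H_j^2-2H_\rho+2\sum U_s\ov U_s,
\end{equation}
where $C_\m$ is the Casimir element of $\m$ with respect to $B$. On $\D$ it acts as the Laplacian $\Delta$.

\medskip

{\bf 2. Kernel representations.}
Let $\pi=\pi_\nu$ be a unitary representation of the scalar holomorphic series of the universal covering of $\wt G$. It is generated by a unit vector $e_o$ such that
\begin{equation}\label{vac}
\pi(Y)e_o=2i\nu B(Y,Z)e_o\quad(Y\in\wt\k),\qquad
\pi([Z,Y])e_o=-i\pi(Y)e_o\quad(Y\in\wt\p).
\end{equation}
Any $\nu$ of the Berezin--Wallach set is allowed. The restriction of $\pi$ to $G$ is the {\it kernel representation}. For the tensor product of \cite{N1} we have $\nu=2\alpha$.

Since $B(\k,Z)=0$, the vector $e_x=\pi(g)e_o$ depends only on $x=go\in\D$. For $X\in\q$ define a function and a first order operator on $\D$ by
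$$
f_X(go)=B(X,gZ),\qquad \cL_X=\cL_X^\nu=i\,(\grad f_X+2\nu f_X).
$$
Then
\begin{equation}\label{coh}
\pi(X)e_x=\cL_Xe_x,
\end{equation}
where $\cL_X$ acts on the variable $x$. Indeed, write $g^{-1}X=Y'+[Z,Y'']$ with $Y'\in\wt\k$, $Y''\in\p$. Then $f_X(x)=B(Y',Z)$. The derivative of $f_X$ along $Y\in\p$ is $B(g^{-1}X,[Y,Z])=-B(Y'',Y)$, so $\grad f_X=-Y''$. Now (\ref{coh}) follows from (\ref{vac}).

For a compactly supported distribution $F$ on $\D$ put
$$
F^\sharp=\int_\D F(x)\,e_x\,dx.
$$
By (\ref{coh}), $\pi(X)F^\sharp=(\cL_X^tF)^\sharp$, where $t$ denotes the formal transpose. So the vectors $F^\sharp$ form a $\wt\g$-invariant space. It contains $e_o$, hence all $\wt\k$-finite vectors, and is dense.

\medskip

{\bf 3. Principal series and spectral decomposition.}
Let $I_\lambda$ be the space of smooth functions on $G$ satisfying
$$
\psi(gme^Hn)=e^{-(\lambda+\rho)(H)}\psi(g),\qquad m\in M,\ H\in\fa,\ n\in N.
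$$
We identify it with $C^\infty(K/M)$. The {\it Poisson kernel} is
$$
P_\lambda(x,g)=e^{(\lambda+\rho)(H)},\qquad\text{where } g^{-1}x=ne^Ho.
$$
As a function of $g$ it lies in $I_\lambda$. The Helgason transform \cite{H}
$$
\wh F(\lambda,g)=\int_\D F(x)P_\lambda(x,g)\,dx
$$
is entire in $\lambda$ and commutes with $G$.

For large $\nu$, the map $J:F^\sharp\mapsto\wh F$ is the spectral decomposition of the kernel representation. Its Plancherel measure on $i\fa^*\times K/M$ is
$$
{\rm const}\cdot\prod_{j=1}^r\Bigl|\Gamma\Bigl(\frac{\nu-\rho_1+\lambda_j}2\Bigr)\Bigr|^2\,|{\bf c}(\lambda)|^{-2}\,d\lambda\,dk,
$$
where $\bf c$ is the Harish-Chandra function, see \cite{UU}, \cite{Npl}, \cite{Z1}. For the disk, $\lambda=2is$ and $J$ is the operator $J_\alpha$ of \cite{N1}, up to a constant.

For small $\nu$ the Plancherel formula involves values of $\wh F$ at non-imaginary $\lambda$, see \cite{Npl}, and $F^\sharp$ need not determine $F$. Theorem 1 is stated for $F$ and for complex $\lambda$, so it includes these cases.

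Define the shift operators by
$$
T_\mu\wh F(\lambda,g)=\wh F(\lambda+\mu,g),\qquad\mu\in\fa^*.
$$
They are transversal to the contour $i\fa^*$.

\medskip

{\bf 4. Differential operators between principal series.}
Sections 4 and 6 apply to any Riemannian symmetric space $G/K$ of a connected linear reductive group, with $H_j$ an orthonormal basis of $\fa$.

Let $V=\oplus V_\mu$ be a finite-dimensional $G$-module, decomposed into weight spaces of $\fa$. Let $V_{>\mu}$ be the sum of the $V_\kappa$ such that $\kappa-\mu$ is a nonempty sum of positive roots. Define an operator $\Lambda=\Lambda(\lambda)$ in $V$ by
$$
\Lambda\big|_{V_\kappa}=(\lambda+\kappa)^2+C_\m.
$$
Call $\lambda$ {\it generic} if, for any two weights $\kappa\ne\mu$, the number $(\lambda+\mu)^2$ is not an eigenvalue of $\Lambda$ on $V_\kappa$. This excludes finitely many hyperplanes.

Let $R(Y)$ be the left-invariant vector field on $G$ corresponding to $Y\in\g$. On $V$-valued functions consider the first order operator
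$$
\cN=2\sum_sU_s\,R(\ov U_s).
$$
It raises weights. For an $M$-fixed vector $u\in V_\mu^M$ and $\psi\in I_{\lambda+\mu}$ put
\begin{equation}\label{Phi}
\Phi(\lambda,u)\psi\,(g)=g\cdot\sum_{k\ge0}
\Bigl[\bigl(\Lambda-(\lambda+\mu)^2\bigr)^{-1}\cN\Bigr]^k(u\psi)(g).
\end{equation}
The sum is finite. The inverse is needed only on $V_{>\mu}$, so (\ref{Phi}) is rational in $\lambda$.

\smallskip

{\sc Lemma 1.} {\it For generic $\lambda$, the operator $\Phi(\lambda,u)$ maps $I_{\lambda+\mu}$ to $I_\lambda\otimes V$.}

\smallskip

{\sc Proof.} Let $I_\lambda(V)$ be the space of smooth $V$-valued functions satisfying $\phi(gp)=e^{-(\lambda+\rho)(H)}p^{-1}\phi(g)$ for $p=me^Hn$. We must show that the sum in (\ref{Phi}) lies in $I_\lambda(V)$.

For $\phi\in I_\lambda(V)$ we have $R(Y)\phi=-Y\phi$ if $Y\in\m+\n$, and $R(H)\phi=-((\lambda+\rho)(H)+H)\phi$. The first expression in (\ref{Cas}) gives
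$$
(R(C)+\rho^2)\phi=\Omega\phi,\qquad\text{where }\Omega=\Lambda-\cN.
$$
Since $C$ is central, $\Omega$ preserves $I_\lambda(V)$.

Put $t_0=(\lambda+\mu)^2$. The operator $\Omega$ is triangular with diagonal part $\Lambda$. Hence there is a polynomial $q$ with $q(t_0)=1$ such that $q(\Omega)$ annihilates all $V_{>\mu}$-valued functions.

Extend $u\psi|_K$ to $\phi_0\in I_\lambda(V)$ by the Iwasawa decomposition. Then $\phi_0-u\psi$ and $(\Omega-t_0)\phi_0$ take values in $V_{>\mu}$. So $\phi=q(\Omega)\phi_0$ lies in $I_\lambda(V)$, the difference $\phi-u\psi$ takes values in $V_{>\mu}$, and $(\Omega-t_0)\phi=0$. The last equation reads $(\Lambda-t_0)(\phi-u\psi)=\cN\phi$. Iterating it, we find that $\phi$ is the sum in (\ref{Phi}). \hfill$\square$

\smallskip

For $V=\q_\C$ and $X\in\q_\C$ put
$$
\Phi_X(\lambda,u)\psi=B\bigl(X,\Phi(\lambda,u)\psi\bigr).
$$
This is a scalar differential operator $I_{\lambda+\mu}\to I_\lambda$ on $K/M$. In the chart $\ov N=\theta N$ it has polynomial coefficients, and the $R(\ov U_s)$ are the left-invariant vector fields of $\ov N$.

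\medskip

{\bf 5. Correspondence of differential operators.}
For $j=1,\dots,r$ put
\begin{align}
A_j(\lambda)&=\frac{(\lambda_j+d)(\lambda_j+1+b/2)}{\lambda_j(\lambda_j+1)}
\prod_{k>j}\frac{\lambda_j-\lambda_k+a}{\lambda_j-\lambda_k}
\prod_{k\ne j}\frac{\lambda_j+\lambda_k+a'}{\lambda_j+\lambda_k},\label{A+}\\
A_{-j}(\lambda)&=\prod_{k<j}\frac{\lambda_k-\lambda_j+a}{\lambda_k-\lambda_j},\label{A-}\\
E_0(\lambda)&=Z_0+\sum_{j=1}^r\frac1{\lambda_j-1}\prod_{k<j}\frac{\lambda_k-1+a}{\lambda_k-1}\;W_j,
\qquad W_j=\frac12\sum_{\gamma_s=\eps_j}U_s^2E_{-j}.\label{E0}
\end{align}
In all products $k$ ranges in $\{1,\dots,r\}$. For $X\in\q_\C$ define
\begin{multline}\label{Q}
Q^\nu(X)=2i\sum_{j=\pm1,\dots,\pm r}(\nu-\rho_1+\lambda_j)\,A_j(\lambda)\,\Phi_X(\lambda,E_j)\,T_{2\eps_j}\\
+2i\,(\nu-\rho_1-1)\,\Phi_X\bigl(\lambda,E_0(\lambda)\bigr).
\end{multline}
If $b=0$, then $E_0=0$ (see Section 7) and the last term is absent.

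\smallskip

{\sc Theorem 1.} {\it For any real bounded symmetric domain, any $X\in\q_\C$ and any $\nu\in\C$,
\begin{equation}\label{ker}
\cL_X^\nu P_\lambda(x,g)=Q^\nu(X)P_\lambda(x,g).
\end{equation}
The left operator acts on $x$, and the right one on $(\lambda,g)$. Consequently, in any kernel representation we have $\pi_\nu(X)F^\sharp=F_1^\sharp$, where $F_1=\cL_X^tF$ and $\wh F_1=Q^\nu(X)\wh F$. That is,}
$$
J\,\pi_\nu(X)=Q^\nu(X)\,J.
$$

The poles of the separate terms cancel in the sum, since the left side of (\ref{ker}) is entire in $\lambda$. The proof occupies Sections 6 and 7.

\smallskip

{\sc Remark.} For the disk we have $r=1$, $b=0$, $c=1$, $\nu=2\alpha$. Identify $\q$ with $\mathfrak{sl}(2,\R)$, with standard basis $e,h,f$. Then $E_1=e/2$, $E_{-1}=-f/2$, and $\cN=4\,\ad(e)R(f)$. On the circle $e^{i\phi}$, formula (\ref{Phi}) gives
$$
\Phi_Z(\lambda,E_1)=-\frac18,\qquad
\Phi_Z(\lambda,E_{-1})=-\frac1{8\lambda}\Bigl(\lambda-1+\frac4{\lambda-1}\,\partial_\phi^2\Bigr).
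$$
For $\lambda=2is$ we find that $iQ^\nu(Z)$ sends $F(\phi,s)$ to
$$
\frac{(\alpha-\frac12+is)(\frac12+is)}{2is}F(\phi,s-i)
+\frac{\alpha-\frac12-is}{2is}\Bigl(is-\tfrac12+\frac{\partial_\phi^2}{is-\frac12}\Bigr)F(\phi,s+i).
$$
This is the operator $Q_0$ of \cite[Theorem 2]{N1}. The other two operators of that theorem are its commutators with elements of $\g_\C$.

\medskip

{\bf 6. Multiplication of the Poisson kernel by matrix elements.}
Let $v\in V$ be $K$-fixed, and put $v(go)=gv$. The operator $S=2\sum U_s^2$ commutes with $M$ and raises weights. On $V_\mu^M$ the operator $\Lambda$ is the scalar $(\lambda+\mu)^2$. Let ${\rm pr}_\mu$ be the projection onto $V_\mu$, and put
\begin{equation}\label{res}
u_\mu(\lambda)=\mathop{\rm res}_{t=(\lambda+\mu)^2}{\rm pr}_\mu\,(t-\Lambda-S)^{-1}v\ \in V_\mu^M.
\end{equation}

{\sc Lemma 2.} {\it For generic $\lambda$,}
\begin{equation}\label{mult}
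P_\lambda(x,g)\,v(x)=\sum_\mu\Phi(\lambda,u_\mu(\lambda))\,P_{\lambda+\mu}(x,g).
\end{equation}

{\sc Proof.} Consider the smooth $V$-valued functions $\Theta(x,g)$ that lie in $I_\lambda\otimes V$ for each $x$ and satisfy $\Theta(hx,hg)=h\Theta(x,g)$ for $h\in G$. The left side of (\ref{mult}) is such a function. By Lemma 1, so is each summand on the right.

Such a function is determined by the vector $w=\Theta(o,e)\in V^M$, since
$$
\Theta(ne^Ho,e)=e^{(\lambda+\rho)(H)}\,ne^Hw.
$$
The Laplacian in $x$ preserves this class of functions. By the second expression in (\ref{Cas}), on right $K$-invariant functions it equals $R(\sum H_j^2-2H_\rho+2\sum U_s^2)$. So it acts on $w$ as $\Lambda+S-\rho^2$. In particular, $\Delta P_\lambda=(\lambda^2-\rho^2)P_\lambda$.

The operator $\Lambda+S$ is triangular on $V^M$, and the numbers $(\lambda+\mu)^2$ with $V_\mu^M\neq0$ are distinct. Hence $v=\sum w_\mu$, where $w_\mu\in V_\mu^M+V_{>\mu}^M$ is an eigenvector with eigenvalue $(\lambda+\mu)^2$. Such an eigenvector is determined by its $\mu$-component. By (\ref{res}), ${\rm pr}_\mu w_\mu=u_\mu$.

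The $\mu$-th summand in (\ref{mult}) is an eigenfunction of $\Delta$ with eigenvalue $(\lambda+\mu)^2-\rho^2$. By (\ref{Phi}), its value at $(o,e)$ lies in $u_\mu+V_{>\mu}$. Therefore this value is $w_\mu$. So both sides of (\ref{mult}) equal $v$ at $(o,e)$, and they coincide. \hfill$\square$

\medskip

{\bf 7. Evaluation of the coefficients.}
Now let $V=\q_\C$ and $v=Z$.

\smallskip

{\sc Lemma 3.} {\it We have $u_{2\eps_j}=A_j(\lambda)E_j$ for $j=\pm1,\dots,\pm r$, and $u_0=E_0(\lambda)$. All other $u_\mu$ vanish.}

\smallskip

{\sc Proof.} {\it Step 1. The action of $S$ on the components of $Z$.}
Put $S_\gamma=\frac12\sum_{\gamma_s=\gamma}U_s^2$, so that $S=4\sum S_\gamma$. Let $Z_\kappa$ be the weight components of $Z$. They are fixed by $M$. Since $U_s-\ov U_s$ annihilates $Z$,
\begin{equation}\label{Kinv}
U_sZ_\kappa=\ov U_sZ_{\kappa+2\gamma_s}.
\end{equation}
All weights of $V$ have length at most 2. Hence, for $k=\pm1,\dots,\pm r$,
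\begin{equation}\label{ext}
U_sE_k=0\ \text{ if }(\gamma_s,\eps_k)\ge0,\qquad
\ov U_sE_k=0\ \text{ if }(\gamma_s,\eps_k)\le0.
\end{equation}
If $\kappa$ is a weight and $\kappa+2\gamma=2\eps_k$, then $(\gamma,\eps_k)>0$. So for $\gamma_s=\gamma$ we get $U_s^2Z_\kappa=U_s\ov U_sE_k=(\gamma,2\eps_k)E_k$, and
\begin{equation}\label{SZ}
S_\gamma Z_\kappa=m_\gamma\,(\gamma,\eps_k)\,E_k.
\end{equation}
The only weights of $V$ with even coordinates are $0$ and the $2\eps_k$. Thus the only other vectors $S_\gamma Z_\kappa$ that can be nonzero are $S_{\eps_j}E_{-j}=W_j$. For the same reason, $S_\gamma W_j=0$ unless $\gamma=\eps_k$.

\smallskip

{\it Step 2. The action of $S$ on $W_j$.}
For $I\subset\{1,\dots,r\}$ consider the Levi subalgebra whose roots are those in the span of the $\eps_j$, $j\in I$. Its Casimir element is
$$
C_I=C_\m+\sum_{j=1}^rH_j^2+\sum(U_s\ov U_s+\ov U_sU_s),
$$
where the last sum is over the $\gamma_s$ in this span. By (\ref{Kinv}) and (\ref{ext}), for $k\in I$,
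\begin{equation}\label{CI}
\begin{aligned}
C_IZ_0&=2\sum U_s^2Z_{-2\gamma_s}=4\sum_{j\in I}W_j,\\
C_IE_{\pm k}&=4\Bigl(1+d+\frac{a+a'}2(|I|-1)\Bigr)E_{\pm k}.
\end{aligned}
\end{equation}
Let $b>0$, so that $a'=a$. The operator $C_I$ commutes with $S_{\eps_k}$, and $S_{\eps_k}Z_0=bE_k$ by (\ref{SZ}). Therefore
$$
S_{\eps_k}\sum_{j\in I}W_j=b\,\bigl(1+d+a(|I|-1)\bigr)E_k.
$$
Taking $I=\{k\}$ and $I=\{j,k\}$, we get $S_{\eps_k}W_k=b(1+d)E_k$ and $S_{\eps_k}W_j=abE_k$ for $j\ne k$. For $b=0$ these formulas are trivial.

Now take $I=\{1,\dots,r\}$. By (\ref{CI}), the $K$-fixed vector $CZ-4(1+\rho_1)Z$ has weight zero, so it is fixed by $G=KAK$. An element $Y\in\q$ commuting with $\g$ satisfies $B([Y,\q],\g)=0$, so it is central in $\wt\g$ and vanishes. Thus
\begin{equation}\label{CZ}
CZ=4(1+\rho_1)Z,\qquad \sum W_j=(1+\rho_1)Z_0.
\end{equation}
In particular, $Z_0=0$ and $E_0=0$ if $b=0$.

\smallskip

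{\it Step 3. The triangular system.}
Put $L=\frac14(\Lambda+S-\lambda^2)$. From now on $j,k$ range in $\{1,\dots,r\}$. Steps 1 and 2 give
\begin{align*}
LE_{-j}&=(1-\lambda_j)E_{-j}+a\sum_{k>j}E_{-k}+W_j+2cE_j+a'\sum_{k\ne j}E_k,\\
LZ_0&=b\sum_kE_k,\qquad LW_j=b(1+d)E_j+ab\sum_{k\ne j}E_k,\\
LE_j&=(1+\lambda_j)E_j+a\sum_{k<j}E_k.
\end{align*}
Hence
$$
(t-L)^{-1}Z=\sum y_jE_{-j}+t^{-1}\Bigl(Z_0+\sum y_jW_j\Bigr)+\sum x_jE_j,
$$
where the functions $x_j(t)$, $y_j(t)$ satisfy
\begin{align}
(t-1+\lambda_j)y_j&=1+a\sum_{k<j}y_k,\label{y}\\
(t-1-\lambda_j)x_j&=1+a\sum_{k>j}x_k+a'\sum_{k\ne j}y_k+2cy_j
+\frac bt\Bigl(1+(1+d)y_j+a\sum_{k\ne j}y_k\Bigr).\label{x}
\end{align}
By (\ref{res}), we need the residue of $y_j$ at $t=1-\lambda_j$, the residue of the middle term at $t=0$, and the residue of $x_j$ at $t=1+\lambda_j$. Put
$$
p_j=\prod_{k\le j}\frac{t-1+\lambda_k+a}{t-1+\lambda_k},\qquad
q_j=\prod_{k>j}\frac{t-1-\lambda_k+a}{t-1-\lambda_k}.
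$$
Induction in (\ref{y}) gives
$$
1+a\sum_{k\le j}y_k=p_j,\qquad y_j=\frac{p_{j-1}}{t-1+\lambda_j}.
$$
This proves the formulas for $u_{-2\eps_j}$ and $u_0$.

\smallskip

{\it Step 4. The residues of $x_j$.}
First let $a'=a$. Then (\ref{x}) reads
$$
(t-1-\lambda_j)x_j=\Sigma_j+\omega y_j,
$$
where
$$
\Sigma_j=a\sum_{k>j}x_k+\Bigl(1+\frac bt\Bigr)p_r,\qquad
\omega=2c-a+\frac{b(1+d-a)}t.
$$
Put $\beta=\omega/(2t-2+a)$. We claim that
\begin{equation}\label{Sig}
\Sigma_j=\Bigl(1+\frac bt+\beta\Bigr)p_rq_j-\beta p_j.
\end{equation}
This is clear for $j=r$. Next,
$$
\Sigma_{j-1}=\Sigma_j+ax_j=\frac{q_{j-1}}{q_j}\,\Sigma_j+\frac{a\omega\,p_{j-1}}{(t-1)^2-\lambda_j^2}.
$$
So the step from $j$ to $j-1$ reduces to the identity
$$
-\beta\bigl((t-1+a)^2-\lambda_j^2\bigr)+a\omega=-\beta\bigl((t-1)^2-\lambda_j^2\bigr),
$$
which holds by the choice of $\beta$. This proves (\ref{Sig}). Also, since $d=b/2+c$,
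$$
1+\frac bt+\beta=\frac{2(t-1+d)(t+b/2)}{t(2t-2+a)}.
$$
At $t=1+\lambda_j$, both $\beta p_j$ and $\omega y_j$ equal $\omega p_{j-1}/(2\lambda_j)$. So the residue of $x_j$ is the value of the first term of (\ref{Sig}). The $j$-th factor of $p_r$ equals $(2\lambda_j+a)/(2\lambda_j)$, and we obtain (\ref{A+}).

In type $A$, equation (\ref{x}) gives $x_j=q_j/(t-1-\lambda_j)$, and we again obtain (\ref{A+}).

In type $D_2$, the residue of $x_2$ is $1+a'y_1=1+a'/(\lambda_1+\lambda_2)=A_2$. At $t=1+\lambda_1$ we have $y_1=1/(2\lambda_1)$, so the residue of $x_1$ is
$$
1+a\,\frac{1+a'y_1}{\lambda_1-\lambda_2}+a'\,\frac{1+ay_1}{\lambda_1+\lambda_2}
=\Bigl(1+\frac a{\lambda_1-\lambda_2}\Bigr)\Bigl(1+\frac{a'}{\lambda_1+\lambda_2}\Bigr)=A_1.
$$
The lemma is proved. \hfill$\square$

\smallskip

{\sc Proof of Theorem 1.} By (\ref{CZ}), $\Delta f_X=4(1+\rho_1)f_X$. Since $[\Delta,f_X]=2\grad f_X+(\Delta f_X)$, we have
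\begin{equation}\label{comm}
\cL_X^\nu=\tfrac i2\,[\Delta,f_X]+2i(\nu-\rho_1-1)f_X.
\end{equation}
Pairing (\ref{mult}) with $X$ gives
$$
f_XP_\lambda=\sum_\mu\Phi_X(\lambda,u_\mu)P_{\lambda+\mu}.
$$
To get $[\Delta,f_X]P_\lambda$, we multiply the $\mu$-th summand by $(\lambda+\mu)^2-\lambda^2$. This factor is $4(1+\lambda_j)$ for $\mu=2\eps_j$ and $0$ for $\mu=0$. Now (\ref{comm}) and Lemma 3 give (\ref{ker}) for generic $\lambda$, hence as an identity of meromorphic functions. Integrating (\ref{ker}) against $F(x)$, we get the second statement. \hfill$\square$

\medskip

{\bf 8. Pseudo-Riemannian symmetric spaces.}
Let $\wt G'$ be a connected semisimple adjoint group. Let $\wt\g'=\n^-\oplus\fl\oplus\n^+$ be the grading of its Lie algebra by the eigenvalues $-1,0,1$ of $\ad Z'$, nontrivial on each simple ideal. Let $\wt P'$ be the parabolic subgroup with Lie algebra $\fl\oplus\n^+$. Let $\sigma$ be an involution with $\sigma Z'=-Z'$, and $\g'$, $\q'$ its $(\pm1)$-eigenspaces.

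The connected group $G'$ with Lie algebra $\g'$ has an open symmetric orbit through the base point of $\wt G'/\wt P'$. Let $\cX=G'/H'$ be its finite covering with $H'$ connected. Up to coverings and central factors, all classical pseudo-Riemannian symmetric spaces arise in this way \cite{Mak}, \cite{Npse}.

Choose a Cartan involution of $\wt\g'$ that commutes with $\sigma$ and sends $Z'$ to $-Z'$. It determines a compact form of $\wt\g'_\C$ and a maximal compact subgroup $K'\subset G'$. Let $\wt\g$ be the real form with the same compact form and with Cartan involution $\exp(\pi i\ad Z')$. Then $(\wt\g,\sigma,Z=-iZ')$ are data as in Section 1, and $\D=G/K$ is the Riemannian dual of $\cX$. We assume that these data are irreducible. Otherwise (for instance, for complex groups) the formulas apply to each summand.

The objects $f_X$, $\Delta$, $\cL_X^\nu$ are algebraic, so they are defined on $\cX$ too. Let $\pi'_\nu$ be the degenerate principal series of $\wt G'$, induced from the power of the modular character of $\wt P'$ whose differential on $\fl$ is $2\nu B(\cdot,Z')$. For $\Re\nu=\rho_1+1$ it is unitary, and its restriction to $G'$ is the sum of the spaces $L^2$ on the open orbits. On $C^\infty_c(\cX)$ we have
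$$
\pi'_\nu(X)=\cL_X^\nu,\qquad X\in\q'.
$$
Indeed, write $g^{-1}X=Y_-+Y_0+Y_+$ according to the grading. The field $R(Y_+)$ annihilates the induced space. Hence $\pi'_\nu(X)=-R(g^{-1}X)$ equals $R(Y_+-Y_-)+2\nu B(X,gZ')$. Here $Y_+-Y_-=[Z',g^{-1}X]$ is the gradient of $B(X,gZ')=if_X$.

To treat all series together we use two classical theorems. They are usually stated for semisimple groups, and a central factor only adds exponentials.

\smallskip

--- {\it Flensted-Jensen duality} \cite{FJ}. Let $H\subset G$ be the connected subgroup with Lie algebra $\g\cap\k'_\C$. For a smooth $K'$-finite function $\psi$ on $\cX$ and $Y\in\p\cap\g'$, extend $k\mapsto\psi(ke^Yo)$ holomorphically to $K'_\C\supset H$. The value at $h\in H$ is denoted by $\psi^\circ(he^Yo)$. This defines a smooth function $\psi^\circ$ on $\D$. The map $\psi\mapsto\psi^\circ$ is injective and commutes with $\g_\C$ and with invariant differential operators. By its definition, it also commutes with multiplication by regular functions on $G_\C/K_\C$.

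--- {\it The Helgason conjecture}, proved in \cite{K+}. Every joint eigenfunction of the invariant differential operators on $\D$ is a Poisson integral
$$
\cP_\lambda\eta(x)=\int_KP_\lambda(x,k)\,\eta(k)\,dk
$$
of a hyperfunction $\eta$ on $K/M$, for some $\lambda$ with $\Re\lambda$ dominant.

\smallskip

Let $\cB_\lambda$ be the space of hyperfunctions $\eta$ such that $\cP_\lambda\eta=\psi^\circ$ for some $K'$-finite $\psi$. Denote this $\psi$ by $\psi_{\lambda,\eta}$. Thus every $K'$-finite joint eigenfunction on $\cX$ is some $\psi_{\lambda,\eta}$. For $F\in C_c^\infty(\cX)$ put
$$
\wh F(\lambda,\eta)=\int_\cX F(x)\,\psi_{\lambda,\eta}(x)\,dx,\qquad\eta\in\cB_\lambda.
$$
In the Plancherel formula \cite{De}, \cite{BS}, the components of $F$ in every series (discrete, intermediate or most continuous) are given by such integrals. For $\cX=\D$ this is the Helgason transform paired with $\eta$.

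Write (\ref{Q}) as $Q^\nu(X)=\sum_\mu Q^\nu_\mu(X,\lambda)T_\mu$. Call $\lambda$ {\it nonsingular} if the operators $Q_\mu^\nu$ have no pole at $\lambda$ and the points $\lambda+\mu$ lie in distinct orbits of the Weyl group. The singular $\lambda$ lie on finitely many hyperplanes. If $\Re(\lambda,\gamma)>4$ for all positive roots $\gamma$, then $\lambda$ is nonsingular: all denominators have positive real part, and all $\Re(\lambda+\mu)$ are strictly dominant.

\smallskip

{\sc Theorem 2.} {\it Let $X\in\q'$ and $\eta\in\cB_\lambda$. If $\lambda$ is nonsingular, then $\eta_\mu=Q_\mu^\nu(X,\lambda)^t\eta$ lies in $\cB_{\lambda+\mu}$, and
\begin{equation}\label{psi}
\pi'_\nu(X)\,\psi_{\lambda,\eta}=\sum_\mu\psi_{\lambda+\mu,\,\eta_\mu}.
\end{equation}
Consequently, with $\nu^*=2\rho_1+2-\nu$,
\begin{equation}\label{Fpsi}
\wh{\pi'_\nu(X)F}\,(\lambda,\eta)=-\sum_\mu\wh F\bigl(\lambda+\mu,\;Q_\mu^{\nu^*}(X,\lambda)^t\eta\bigr).
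\end{equation}
In other words, $\pi'_\nu(X)$ corresponds to $-Q^{\nu^*}(X)$. For every $\lambda$, singular or not,}
\begin{equation}\label{lim}
\bigl(\pi'_\nu(X)\psi_{\lambda,\eta}\bigr)^\circ=\lim_{\lambda'\to\lambda}\sum_\mu\cP_{\lambda'+\mu}\bigl(Q^\nu_\mu(X,\lambda')^t\eta\bigr).
\end{equation}

{\sc Proof.} Put $\psi=\psi_{\lambda,\eta}$. The function $\cL_X^\nu\psi$ is $K'$-finite. By (\ref{comm}) and the properties of the duality, $(\cL_X^\nu\psi)^\circ=\cL_X^\nu\cP_\lambda\eta$. Both sides of (\ref{ker}) are real analytic in $g$, so we may pair them with $\eta$. For nonsingular $\lambda'$ this gives
$$
\cL^\nu_X\cP_{\lambda'}\eta=\sum_\mu\cP_{\lambda'+\mu}\bigl(Q^\nu_\mu(X,\lambda')^t\eta\bigr).
$$
The left side is entire in $\lambda'$, and (\ref{lim}) follows.

Let $\lambda$ be nonsingular. The functions $\cP_{\lambda+\mu}\eta_\mu$ have distinct joint eigenvalues. By the Harish-Chandra isomorphism, there is an invariant differential operator $D_\mu$ with eigenvalue $1$ on the $\mu$-th of them and $0$ on the others. Then $\cP_{\lambda+\mu}\eta_\mu=(D_\mu\cL_X^\nu\psi)^\circ$. Hence $\eta_\mu\in\cB_{\lambda+\mu}$, and (\ref{psi}) follows from the injectivity of the duality.

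Finally, (\ref{comm}) shows that $(\cL_X^\nu)^t=-\cL_X^{\nu^*}$. This gives (\ref{Fpsi}). \hfill$\square$

\smallskip

{\sc Remark.} The discrete series corresponds to hyperfunctions $\eta$ supported on closed $H$-orbits in $K/M$, see \cite{OM}. Our operators are differential, so they do not enlarge supports.

\smallskip

{\sc Remark.} If $\fa\subset\g'$, the formula also holds in the usual model of the most continuous series. Let $N'\subset G'$ be the real form of $N_\C$. For $x\in\cX$, $g\in G'$ put $P'_\lambda(x,g)=e^{(\lambda+\rho)(H)}$ if $g^{-1}x=ne^Ho$ with $n\in N'$, and $P'_\lambda=0$ otherwise. Near $(o,e)$ this is the analytic continuation of $P_\lambda$, so (\ref{ker}) holds on the connected open set where $P'_\lambda\ne0$. If $-\Re\lambda$ is far inside the positive chamber, then $P'_\lambda$ has as many continuous derivatives as we need, and (\ref{ker}) holds everywhere. It persists under the meromorphic continuation \cite{B} in $\lambda$.

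\medskip

{\bf 9. Some remarks.}
Lemmas 1 and 2 did not use an overgroup. This gives the following extension of the operational calculus of \cite{NLob}, \cite{NS1}.

\smallskip

{\sc Theorem 3.} {\it Let $G/K$ be the Riemannian symmetric space of a connected real form $G$ of a complex reductive group, and let $\cL$ be an algebraic differential operator on $G_\C/K_\C$. Then $\cL P_\lambda=\sum_\mu Q_\mu(\lambda)P_{\lambda+\mu}$, where the sum is finite and the $Q_\mu(\lambda)$ are differential operators on $K/M$, rational in $\lambda$. The analogs of {\rm(\ref{psi})} and {\rm(\ref{lim})} hold for $\cL$ on every reductive symmetric space dual to $G/K$.}

\smallskip

{\sc Proof.} The variety $G_\C/K_\C$ is smooth, affine and homogeneous. So its algebra of differential operators is generated by $\g_\C$ and by regular functions, that is, by components of the functions $v(x)$ of Section 6. For $\g_\C$ the statement is the equivariance of $P_\lambda$. For functions it is Lemma 2. Operators in $x$ commute with operators in $(\lambda,g)$, so the statement passes to products. The proof of Theorem 2 then applies unchanged. \hfill$\square$

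\smallskip

It was observed in \cite{NGL2} that the orders of the derivatives grow with the rank. In our setting they can be found exactly.

\smallskip

{\sc Proposition.} {\it The operators $Q^\nu_\mu(X,\lambda)$ are uniquely determined by {\rm(\ref{ker})}. For generic $\lambda$ their maximal order is $4r$ in types $B_r$ and $BC_r$, $4r-2$ in type $C_r$, $4r-4$ in type $D_r$, and $2r-2$ in type $A_{r-1}$.}

\smallskip

{\sc Proof.} For generic $\lambda$, the summands in (\ref{ker}) are separated by the Laplacian in $x$, and the functions $P_{\lambda+\mu}(x,\cdot)$ span a dense subspace of $C^\infty(K/M)$, see \cite{H}. This gives uniqueness.

Let $h$ be the element of the span of the $H_\gamma$ on which all simple roots equal 1. The numbers in the statement are $\ell=4\eps_1(h)$. The values of the weights of $\q$ on $h$ lie in $[-\ell/2,\ell/2]$, and $\cN$ raises them by at least 1. So all orders are at most $\ell$.

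Let $\xi\in\n$ be a sum of vectors $U_s$, one for each simple root. Then $\xi$, $2h$ and a suitable combination of the corresponding $\ov U_s$ form an $\mathfrak{sl}_2$-triple. The vector $E_{-1}$ has weight $-\ell$ for this triple, so $\xi^\ell E_{-1}\ne0$. Regard $\xi$ as a covector at the base point of $K/M$. The symbol of order $\ell$ of $\Phi(\lambda,E_{-1})$ at $\xi$ is
$$
\bigl[2(\Lambda-(\lambda-2\eps_1)^2)^{-1}\xi\bigr]^\ell E_{-1}.
$$
Take $\lambda$ dual to $th$ and let $t\to\infty$. The $k$-th denominator is $2kt+O(1)$, so the symbol is asymptotic to $t^{-\ell}\xi^\ell E_{-1}/\ell!$. Thus it is not identically zero. Since $A_{-1}=1$, the order $\ell$ is attained for a suitable $X$. \hfill$\square$

\smallskip

For $C_1$ and $B_1$ we recover the orders 2 and 4 found by Neretin and Molchanov. We have not treated vector-valued kernel representations, or restriction problems unrelated to symmetric spaces.

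\smallskip

{\sc Question.} Do the coefficients still factor into linear terms for restrictions of vector-valued highest weight representations?

\end{document}
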